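\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rD}{\mathrm D}

\begin{document}
\title{\textbf{Weak KPZ universality on Sierpi\'nski gaskets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a random surface growing over the Sierpi\'nski gasket of any dimension $D\ge2$. At each step the height at a vertex is replaced by a smooth symmetric function of the neighboring heights, plus independent noise. In the critical weak noise scaling, we prove that the height converges, after subtraction of a constant velocity, to the Cole--Hopf solution of the KPZ equation on the gasket. The limit depends on the growth rule through a single number. The spectral dimensions covered accumulate at the critical value $2$. The proof compares the surface with a directed polymer by induction on the time scale. It uses energy estimates in place of pointwise gradient bounds, and the symmetries of cells in place of translation invariance.
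\end{abstract}

\section{Introduction}
\subsection{Models and main results}

Fix $D\ge2$, and let $p_0,\dots,p_D$ be the vertices of a regular simplex in $\R^D$. The Sierpi\'nski gasket $\mathsf S$ is the attractor of the maps $x\mapsto(x+p_i)/2$. Let $G_0$ be the complete graph on $p_0,\dots,p_D$, and let $G_{n+1}$ be the union of the $D+1$ images of $G_n$. Write $V_n$ for the vertex set of $G_n$. The \emph{corners} $p_i$ have degree $D$, and all other vertices have degree $2D$. Set
\[
N=(D+3)^n,\qquad d_s=\frac{2\log(D+1)}{\log(D+3)},\qquad \theta=1-\frac{d_s}2,\qquad \eps=N^{-\theta/2}.
\]
Thus $N$ is the time a random walk needs to cross $G_n$, and $d_s$ is the spectral dimension.

For $f:V_n\to\R$, let $f_{\sim x}\in\R^{2D}$ list the values of $f$ at the neighbors of $x$. At a corner, each value is listed twice. Let $\Psi:\R^{2D}\to\R$ be measurable.

\begin{definition}
The height function $h_n$ is given by $h_n(0,\cdot)=0$ and
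\begin{equation}\label{E.model}
h_n(t,x)=\Psi\big(h_n(t-1,\cdot)_{\sim x}\big)+\eps\,\omega(t,x),\qquad t\ge1,\ x\in V_n.
\end{equation}
\end{definition}

Our hypotheses are as follows.
\begin{itemize}
\item \textbf{\emph{Noise.}} The $\omega(t,x)$ are i.i.d.\ with a fixed law that has mean zero, variance one and finite moments of all orders.
\item \textbf{\emph{Symmetry.}} $\Psi$ is symmetric in its arguments, and $\Psi(u+c\mathbf 1)=\Psi(u)+c$ for all $c\in\R$.
\item \textbf{\emph{Regularity.}} $\Psi$ is $C^\infty$ near the origin, and its Hessian at the origin is not zero.
\end{itemize}
Let $\bar u$ and $\operatorname{var}(u)$ be the mean and variance of the $2D$ coordinates of $u$. By symmetry there is a number $\lambda\ne0$ such that
\begin{equation}\label{E.taylor}
\Psi(u)=\Psi(0)+\bar u+\frac\lambda2\operatorname{var}(u)+O(|u-\bar u\mathbf 1|^3).
\end{equation}

\begin{example}\label{Ex}
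The following rules satisfy the hypotheses.
\begin{itemize}
\item[(1)] $\Psi(u)=\bar u+\operatorname{var}(u)$, the direct discretization of the KPZ equation.
\item[(2)] $\Psi(u)=\bar u+\sqrt{1+\operatorname{var}(u)}$, which models growth in the normal direction.
\item[(3)] $\Psi_\lambda(u)=\lambda^{-1}\log\big(\frac1{2D}\sum_ie^{\lambda u_i}\big)$. Its height function, denoted by $h_n^{\rm poly}$, is the free energy of a directed polymer on $G_n$.
\end{itemize}
\end{example}

Simple random walk on $G_n$, sped up by $N$, converges to Brownian motion on $\mathsf S$; see \cite{BP,Bar}. Let $q_t(x,y)$ be the transition density of this Brownian motion with respect to the normalized Hausdorff measure $\mu$. Let $W$ be white noise on $\R_+\times\mathsf S$ with intensity $dt\,\mu(dx)$. The multiplicative stochastic heat equation on $\mathsf S$ is
\begin{equation}\label{E.she}
\mathcal Z(t,x)=1+\lambda\sqrt{\frac2{D+1}}\int_0^t\!\!\int_{\mathsf S}q_{t-s}(x,y)\,\mathcal Z(s,y)\,W(ds,dy).
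\end{equation}
It is solved by its Wiener chaos series. The solution is continuous and strictly positive (Proposition \ref{P.global}), and $\lambda^{-1}\log\mathcal Z$ is the \emph{Cole--Hopf solution of the KPZ equation on $\mathsf S$}. We extend functions on $\mathbb Z_{\ge0}\times V_n$ to $\R_+\times\mathsf S$ by harmonic interpolation in space and linear interpolation in time.

\begin{theorem}\label{T.main}
For every $D\ge2$ there are constants $c_n$ such that
\[
h_n(Nt,x)-c_nt\ \Longrightarrow\ \lambda^{-1}\log\mathcal Z(t,x)
\]
in law, for the topology of locally uniform convergence on $\R_+\times\mathsf S$.
\end{theorem}

The counterterm $c_n$ does not depend on $x$, although $G_n$ has no translations. Theorem \ref{T.main} comes from a pathwise comparison with a rate.

\begin{theorem}\label{T.compare}
Let $h_n$ and $h_n^{\rm poly}$ have the same noise and the same $\lambda$. There are constants $v_n$ such that, for all $\tau,\delta,L>0$ and all large $n$,
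\[
\Prob\Big(\max_{t\le\tau N}\max_{x\in V_n}\big|h_n(t,x)-h_n^{\rm poly}(t,x)-v_nt\big|>\eps N^{\delta}\Big)\le N^{-L}.
\]
\end{theorem}

\subsection{Background and related results}

Kardar, Parisi and Zhang \cite{KPZ} proposed their equation as the large scale description of a generic growing interface. Weak universality is the precise version of this proposal in which the noise or the nonlinearity is small. On the line it was first proved for models with a microscopic Cole--Hopf transform \cite{BG,AKQ}. Hairer and Quastel \cite{HQ} treated polynomial nonlinearities using regularity structures, and \cite{HX} extended this to non-polynomial ones. Adhikari and Chatterjee \cite{AC} proved the analogue of Theorem \ref{T.main} on $\mathbb Z$, where $\theta=1/2$ and $\eps=N^{-1/4}$. Non-quadratic growth in the Euclidean plane, in the critical window, is the subject of the recent preprint \cite{2D}.

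Growth over fractal substrates has been studied numerically, for instance in \cite{HRA}. The rigorous theory concerns equations that are linear after exponentiation. For stochastic heat equations on fractals see \cite{HY,BCCK,Tin}, and for polymers on general graphs see \cite{CSZ,KKN}. In a different direction, Chen and Yang \cite{CY} derive the dynamical $\Phi^4$ equation on the gasket from Ising--Kac models; there the nonlinearity contains no gradient. To our knowledge, weak KPZ universality was open on every fractal. Theorem \ref{T.main} settles it for the gaskets. We make no claim for carpets or random fractals, since Section \ref{S.average} uses finite ramification and exact symmetry.

Two features separate this problem from the one on $\mathbb Z$. First, a Taylor term of order $k$ in \eqref{E.taylor} has size $\eps^k$ and acts for time $N$. It is negligible by size alone only if $k>2/\theta$. This threshold is $4$ on $\mathbb Z$, about $6.3$ for $D=2$, and unbounded as $D\to\infty$. Second, the mean of each such term depends on the position. The dynamics therefore generates a potential and a drift, inhomogeneous on every scale, and one must show that a single constant accounts for them.

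\subsection{Proof strategy}

As in \cite{AC}, we compare the surface with the polymer. Start both from a profile $f$ whose increments are no larger than those of the polymer. Let $e_t(f)$ be the difference at time $t$, minus a constant velocity. By \eqref{E.taylor}, $e_1(f)$ has order $\eps^3$. We show that the mean of $e_t(f)$ has order at most $\eps^3t^\theta$. At $t=N$ this equals $\eps$.

We pass from time $t$ to time $Kt$, where $K$ is a small power of $N$. Only a bounded number of steps is then needed. To leading order, $e_{Kt}$ is a sum of $K$ copies of $e_t$, each evaluated on the solution of the linear equation. We must show that the mean of this sum grows by $K^\theta$ rather than by $K$.

Expand the mean of the $k$th copy in the smoothed initial profile. The quadratic remainder is bounded by a local Dirichlet energy, whose average is $k^{\theta-1}$. The constant term splits into pieces that repeat from cell to cell, and the random walk replaces each piece by its average. The linear term, summed over a cell, vanishes on harmonic functions by symmetry. In each case the sum over $k$ is at most of order $K^\theta$.

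Induction over space-time scales in the spirit of the renormalization group is used for random media in \cite{BK} and for singular stochastic equations in \cite{Kup}. Our Taylor expansions rest on Lemma \ref{L.smooth}. It expands the recursion order by order and uses that the linearized recursion has a stochastic kernel, a device from \cite{AC,LLWZ}. The norm in that lemma is a Markov chain version of the Carleson norm of \cite{KT}.

\subsection{Structure of the paper}

Section \ref{S.renorm} states the main estimate, Theorem \ref{T.scales}, and deduces Theorems \ref{T.main} and \ref{T.compare} from it. Section \ref{S.deriv} bounds the derivatives of $e_t$. Section \ref{S.average} contains the averaging argument, and Section \ref{S.induction} completes the induction. The appendices treat the random walk and the polymer.

\subsection{Notations}

\paragraph{Geometry.} Let $d$ be the graph distance and $B(x,r)$ the closed ball. A \emph{$k$-cell} is one of the $(D+1)^{n-k}$ copies of $G_k$ that make up $G_n$. It has diameter $2^k$ and meets other $k$-cells only at its own corners. Put
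\[
d_w=\log_2(D+3),\qquad d_f=(1-\theta)d_w,\qquad\alpha=\theta d_w/2<1/2,
\]
\[
\ell(t)=t^{1/d_w},\qquad g(t)=\eps\,\ell(t)^\alpha=(t/N)^{\theta/2},\qquad B_t^\delta(x)=B\big(x,N^\delta\ell(t)\big).
\]
For $1\le t\le N$, a ball of radius $\ell(t)$ has order $t^{1-\theta}$ vertices.

\paragraph{Operators.} $P$ is the transition matrix of simple random walk. It is reversible for $\pi(x)=\deg(x)/(2D)$, and $\langle f\rangle$ is the average of $f$ with weights $\pi$. For $A\subset V_n$ let
\[
\|f\|_A=\max_A|f|,\qquad [f]_A=\max_{x\ne y\in A}\frac{|f(x)-f(y)|}{d(x,y)^\alpha},\qquad \En_A(f)=\frac1{2D}\sum_{\text{edges }\{x,y\}\subset A}(f(x)-f(y))^2.
\]
We omit $A$ when $A=V_n$. A function on $A$ extends to $V_n$ without increasing its sup norm or its H\"older seminorm (McShane's extension, truncated). The symbol $\rD$ denotes differentiation with respect to a profile.

\paragraph{Conventions.} Constants in $\lesssim$ do not depend on $n$. We use the stochastic domination notation of random matrix theory: $Y\prec Y'$, or $Y=O_\prec(Y')$, means that for all $\delta,L>0$ and all large $n$,
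\[
\Prob\big(|Y|>N^\delta Y'+N^{-L}\big)\le N^{-L}.
\]
We call $Y$ \emph{negligible} if $Y\prec0$. An event is \emph{overwhelming} if the probability of its complement is negligible. The relation $\prec$ is stable under sums and maxima of polynomially many uniformly bounded terms. After the truncation in Section \ref{S.defect}, the heights and their differences are surely bounded by a power of $N$. For such variables $\prec$ passes to expectations, $L^p$ norms and integrals over a parameter.

A \emph{regular profile} is a sequence of random functions $f:V_n\to\R$, independent of the noise that is applied to them, such that $[f]\prec\eps$ and $[f]$ is surely bounded by a power of $N$. An estimate that holds for all regular profiles is uniform over any uniformly regular family, since one may pick the worst member for each $n$. By conditioning, it suffices to prove such an estimate for deterministic $f$.

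\section{Renormalization}\label{S.renorm}
\subsection{Definition of the defect}\label{S.defect}

We make three reductions.

First, since all moments are finite, there is a level $N^{o(1)}$, tending to infinity, that $|\omega|$ exceeds with negligible probability. We set $\omega$ to zero when it exceeds this level. On an overwhelming event nothing changes up to time $\tau N$. Put
\[
\eta=\lambda\eps\omega-c,\qquad c=\log\E e^{\lambda\eps\omega},\qquad \xi=e^\eta-1.
\]
Then $\E\xi=0$, $\E\xi^2\sim\lambda^2\eps^2$, and $\|\xi\|_{L^p}\lesssim\eps$ for every $p$.

Second, we replace $h_n$ by $\lambda(h_n-\Psi(0)t)-ct$. The noise term becomes $\eta$, and the rule now has $\Psi(0)=0$ and $\lambda=1$.

Third, we replace $\Psi$ by
\[
\widehat\Psi(u)=\bar u+\chi\big((u-\bar u\mathbf 1)/r_0\big)\big(\Psi(u)-\bar u\big),
\]
where $\chi$ is a smooth radial cutoff equal to one near the origin. For a small fixed $r_0$, all partial derivatives $\partial_i\widehat\Psi$ are at least $1/(4D)$, and all derivatives of positive order are bounded. We will check that the cutoff is never active.

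Let $\Phi_t(f)$ be the profile at time $t$ for the rule $\widehat\Psi$, the noise $\eta$ and the initial profile $f$. Let $H_t(f)$ be the same object for the rule $\Psi_1$ of Example \ref{Ex}. Both maps are monotone and commute with adding constants, so both are contractions in the sup norm. Moreover
\[
H_t(f)=\log Z_te^f,\qquad Z_0=I,\qquad Z_tu=(1+\xi(t,\cdot))\,PZ_{t-1}u.
\]
The solution of the linear equation is $X_t=\sum_{s=1}^tP^{t-s}\xi(s,\cdot)$.

\begin{definition}
Given $v\in\R$, the \emph{defect} at time $t$ is
\[
e_t(f)=\Phi_t(f)-H_t(f)-vt.
\]
We write $\bar e_t(f)$ for its expectation over the noise, with $f$ held fixed.
\end{definition}

Adding a constant to $f$ does not change the defect.

\begin{definition}\label{D.local}
The map $\Phi_t$ is \emph{local} if the following holds for every $\delta>0$. Let $\iota:B_t^\delta(x)\to B_t^\delta(x')$ be a graph isomorphism with $\iota x=x'$. Let $\eta,\eta'$ be two copies of the noise, coupled so that the pairs $(\eta(s,\cdot),\eta'(s,\cdot))$ are independent over $s$. Let $f,f'$ be regular and independent of $(\eta,\eta')$. If $f'\circ\iota=f$ and $\eta'(s,\iota\,\cdot)=\eta(s,\cdot)$ on $B_t^\delta(x)$ for all $s$, then
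\[
\Phi_t(f;\eta)(x)-\Phi_t(f';\eta')(x')\prec0.
\]
Locality of $H_t$ is defined in the same way.
\end{definition}

Fix $\kappa\in(0,1/2)$, and let $K$ be the largest power of two not exceeding $N^{\kappa\theta/20}$. Then
\begin{equation}\label{E.small}
g(t)\le K^{-10}\qquad\text{for }t\le N^{1-\kappa}.
\end{equation}
Set $a(t)=\eps^3t^\theta=\eps\,g(t)^2$. We say that the pair $(t,v)$ is \emph{controlled} if
\begin{itemize}
\item[(A)] $\|\bar e_t(f)\|\prec a(t)$ for every regular $f$;
\item[(B)] $\|e_t(f)\|\prec Ka(t)$ for every regular $f$;
\item[(C)] $\Phi_t$ and $H_t$ are local.
\end{itemize}

\begin{theorem}\label{T.scales}
The pair $(1,0)$ is controlled. If $(t,v)$ is controlled and $Kt\le N^{1-\kappa}$, then there is a deterministic $w\prec a(t)$ such that $(Kt,v+w/t)$ is controlled.
\end{theorem}

This is proved in Section \ref{S.induction}. We also need two statements about the polymer, proved in Appendix \ref{S.polymer}.

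\begin{proposition}\label{P.short}
Let $t\le N^{1-\kappa}$, and let $f,f'$ be regular. Then $P^tf$, $X_t$ and $H_t(f)$ are regular, and for every $\delta>0$,
\begin{align}
[H_t(f)-P^tf-X_t]&\prec\eps\,g(t),\label{E.H1}\\
\big(H_t(f')-H_t(f)-P^t(f'-f)\big)(x)&\prec g(t)\,\|f'-f\|_{B_t^\delta(x)}.\label{E.H2}
\end{align}
\end{proposition}

\begin{proposition}\label{P.global}
For fixed $\tau$, the profiles $H_t(0)$, $t\le\tau N$, are uniformly regular. The solution $\mathcal Z$ of \eqref{E.she} has a continuous, strictly positive version, and $H_{Nt}(0)(x)$ converges in law to $\log\mathcal Z(t,x)$, locally uniformly.
\end{proposition}

\subsection{Proof of Theorems \ref{T.main} and \ref{T.compare}}

\begin{proof}[Proof of Theorem \ref{T.compare}]
Let $K^J$ be the largest power of $K$ not exceeding $N^{1-\kappa}$. Then $J$ is bounded in $n$. Apply Theorem \ref{T.scales} $J$ times, and let $v$ be the final velocity. Since $a(t)/t$ decreases, $v$ differs from the velocity at scale $K^j$ by $O_\prec(a(K^j)/K^j)$. Hence, with this single $v$,
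\[
\|e_{K^j}(f)\|\prec Ka(K^j)\le\eps\qquad\text{for all }j\le J\text{ and all regular }f.
\]
Given $t\le\tau N$, split $[0,t]$ into at most $\tau KN^\kappa+JK$ intervals with lengths in $\{1,K,\dots,K^J\}$. Because $\Phi$ is a contraction, the quantity $\|\Phi_s(0)-H_s(0)-vs\|$ increases over an interval by at most the norm of the defect of that interval, evaluated at the polymer profile at its start. That profile is regular by Proposition \ref{P.global}. Therefore
\begin{equation}\label{E.final}
\max_{t\le\tau N}\|\Phi_t(0)-H_t(0)-vt\|\prec\eps N^{2\kappa}.
\end{equation}

Take $\kappa<\theta/4$. By \eqref{E.final} and Proposition \ref{P.global}, on an overwhelming event the increments of $\Phi_t(0)$ along edges tend to zero, uniformly for $t\le\tau N$. On this event the cutoff is never active, so $\Phi_t(0)$ is the normalized surface \eqref{E.model}. Undoing the normalization gives the theorem with error $\eps N^{3\kappa}$ and a velocity depending on $\kappa$. Finally, let $\kappa$ decrease to zero slowly enough with $n$.
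\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
On an overwhelming event, $\lambda h_n^{\rm poly}(t,\cdot)-ct=H_t(0)$ for $t\le\tau N$. Apply Theorem \ref{T.compare} and Proposition \ref{P.global}, with $c_n=N(v_n+c/\lambda)$.
\end{proof}

\section{Derivatives of the defect}\label{S.deriv}

The first lemma is deterministic and uniform in time.

\begin{lemma}\label{L.smooth}
For every $j\ge1$ there is $C_j$ such that, for all $n,t,f$ and all values of the noise,
\[
\|\rD^j\Phi_t(f)[u_1,\dots,u_j]\|+\|\rD^jH_t(f)[u_1,\dots,u_j]\|\le C_j\|u_1\|\cdots\|u_j\|.
\]
\end{lemma}

\begin{proof}
The derivatives of $H_t(f)(x)$ are joint cumulants of $u_1,\dots,u_j$ under a probability measure on $V_n$. This gives the bound for $H_t$.

Let $Q_r$ be the derivative of the map $f\mapsto(\widehat\Psi(f_{\sim x}))_x$ at $\Phi_r(f)$. It is a stochastic matrix, and $Q_r(x,y)\ge1/(4D)$ for neighbors $x,y$. Under $\mathbf E_{s,x}$, let $Y_s=x$ and sample $Y_r$ from $Q_r(Y_{r+1},\cdot)$ for $r=s-1,\dots,0$. For a space-time function $F$ put
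\[
|F|_*=\sup_{s\le t,\,x}\mathbf E_{s,x}\sum_{r<s}|F_r(Y_{r+1})|.
\]
Let $|\nabla w|(x)$ be the oscillation of $w$ over the neighbors of $x$. We claim that
\begin{equation}\label{E.carleson}
w_{r+1}=Q_rw_r+F_r,\quad\|w_0\|\le A,\quad|F|_*\le A\quad\Longrightarrow\quad\sup_r\|w_r\|\le2A,\quad\big||\nabla w|^2\big|_*\lesssim A^2.
\end{equation}
The first bound is Duhamel's formula. Since $|F_r|\le A$, we also have
\[
w_{r+1}^2\le Q_r(w_r^2)-\operatorname{Var}_{Q_r}(w_r)+5A|F_r|.
\]
Summing along the chain gives $|\operatorname{Var}_Q(w)|_*\le6A^2$. The lower bound on $Q_r$ gives $|\nabla w|^2\lesssim\operatorname{Var}_Q(w)$, which proves \eqref{E.carleson}.

The first derivative of $\Phi_r$ solves the recursion in \eqref{E.carleson} with $F=0$. A derivative of order $j\ge2$ solves it with $w_0=0$. Its source $F$ is a finite sum of differentials of $\widehat\Psi$ of order at least two, applied to derivatives of $\Phi_r$ of order less than $j$. Such a differential vanishes if one of its arguments is a constant vector. Each term is therefore bounded by a constant times a product of at least two factors $|\nabla w'|$, where $w'$ is a lower derivative. Estimate two factors by Cauchy--Schwarz and the others in the sup norm. The lemma follows by induction on $j$.
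\end{proof}

Interpolation now turns smallness of the defect into smallness of its derivatives.

\begin{lemma}\label{L.deriv}
Suppose $(t,v)$ is controlled. Let $f$ be regular, and let $u,u'$ be bounded by a power of $N$, with $(f,u,u')$ independent of the noise. For every $\delta>0$, with $B=B_t^\delta(x)$,
\begin{align}
\rD e_t(f)[u](x)&\prec Ka(t)\,\eps^{-1}[u]_B,\label{E.D0}\\
\rD\bar e_t(f)[u](x)&\prec a(t)\,\eps^{-1}[u]_B,\label{E.D1}\\
\rD^2\bar e_t(f)[u,u'](x)&\prec a(t)\,\eps^{-2}[u]_B[u']_B.\label{E.D2}
\end{align}
\end{lemma}

\begin{proof}
First suppose $[u]\le\eps$ and $\|u\|\le1$. Let $F(s)$ be $e_t(f+su)(x)$ or $\bar e_t(f+su)(x)$. By Lemma \ref{L.smooth}, $|F^{(M)}|\le C_M$ for all $M\ge1$. Lagrange interpolation at $M$ points with spacing $\sigma\le1$ gives
\[
|F^{(j)}(0)|\le C_M'\Big(\sigma^{-j}\max_{0\le i<M}|F(i\sigma)|+\sigma^{M-j}\Big),\qquad j=1,2.
\]
Each $f+i\sigma u$ is regular. Take $\sigma$ to be an arbitrarily small negative power of $N$, and then take $M$ large. By (B) and (A), the first two derivatives are $O_\prec(Ka(t))$ for $e_t$ and $O_\prec(a(t))$ for $\bar e_t$. Mixed second derivatives follow by polarization.

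Next, a first or second derivative at $x$ is negligible if one of its directions vanishes on $B$. Indeed, by (C), the corresponding difference quotient with step $N^{-L}$ is negligible for every large $L$. By Lemma \ref{L.smooth}, it differs from the derivative by at most $N^{C-L}$.

For general $u$, we may take $\delta$ so small that $N^\delta g(t)\le1$. Subtract the constant $u(x)$. By the previous paragraph, we may replace $u$ by an extension $\tilde u$ of $u|_B$ with
\[
[\tilde u]=[u]_B,\qquad\|\tilde u\|\le[u]_B(N^\delta\ell(t))^\alpha.
\]
If $[u]_B=0$ we are done. Otherwise the first paragraph applies to $\eps\tilde u/[u]_B$. Treat $u'$ in the same way.
\end{proof}

\section{Averaging over cells}\label{S.average}

In this section $(t,v)$ is controlled, $Kt\le N^{1-\kappa}$, and $a=a(t)$. For $0\le k\le K$ define the deterministic functional
\[
F_k(u)=\E\,\bar e_t(u+X_{kt}).
\]

\begin{proposition}[\textbf{Averaging}]\label{P.average}
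Let $w=\langle F_K(0)\rangle$. Then $w\prec a$. For every deterministic regular $f$, uniformly in $1\le k,m\le K$,
\[
\big\|P^{mt}F_k(P^{kt}f)-w\big\|\prec a\,(k\wedge m)^{\theta-1}.
\]
\end{proposition}

The bound on $w$ follows from (A). For the rest of the section we fix a small $\delta>0$, and we allow $\prec$ to hide a factor $N^{C\delta}$ with $C$ depending only on $D$. This is harmless, because neither side of the estimate depends on $\delta$.

\subsection{Reduction to an affine functional}

Define the local energy
\[
I(u)(y)=\eps^{-2}\En_{B(y,10N^\delta\ell(t))}(u).
\]
By Lemmas \ref{L.deriv} and \ref{L.facts}(b), for regular $f$ and polynomially bounded $u,u'$ we have, pointwise,
\begin{equation}\label{E.DF}
\rD F_k(f)[u]\prec a\sqrt{I(u)},\qquad\rD^2F_k(f)[u,u']\prec a\sqrt{I(u)I(u')}.
\end{equation}
Call a function $J\ge0$ \emph{$k$-sparse} if its sum over every ball of radius $\ell(kt)$ is $O_\prec(t^{1-\theta})$. By Lemma \ref{L.walk}(iv), $I(P^{kt}f)$ is $k$-sparse for every regular $f$ and $k\ge1$. If $J$ is $k$-sparse, then
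\begin{equation}\label{E.sparse}
\|P^{mt}J\|\prec(mt)^{\theta-1}\,(1\vee m/k)^{1-\theta}\,t^{1-\theta}=(k\wedge m)^{\theta-1}.
\end{equation}
To see this, use Lemma \ref{L.facts}(c) and cover $B_{mt}^\delta(x)$ by balls of radius $\ell(kt)$.

\begin{lemma}\label{L.compare}
For $1\le k\le k'\le K$ there is a deterministic $k$-sparse function $J$ such that
\[
F_{k'}(0)-F_k(0)\prec aJ,\qquad\big(\rD F_{k'}(0)-\rD F_k(0)\big)[u]\prec a\sqrt{J\,I(u)}.
\]
\end{lemma}

\begin{proof}
Let $\psi=P^{kt}X'_{(k'-k)t}$, where $X'$ is an independent copy of $X$. Then $X_{k't}$ has the law of $X_{kt}+\psi$, so $F_{k'}(u)=\E F_k(u+\psi)$. The function $J=\E I(\psi)$ is $k$-sparse. For the first bound, expand $F_k(\psi)$ to second order, and use $\E\psi=0$ and \eqref{E.DF}. For the second, expand $\rD F_k(\psi)[u]$ to first order, and use \eqref{E.DF} and Jensen's inequality.
\end{proof}

Put $\varphi=P^{kt}f$. Taylor's formula, \eqref{E.DF} and Lemma \ref{L.compare} give
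\[
F_k(\varphi)=F_K(0)+\rD F_K(0)[\varphi]+O_\prec\big(a(J+I(\varphi))\big).
\]
By \eqref{E.sparse}, the error term satisfies the bound of Proposition \ref{P.average}.

We split the affine part into dyadic pieces. For $q\in\{2,4,\dots,K\}$ put
\[
b_q=F_q(0)-F_{q/2}(0),\qquad A_q=\rD F_q(0)-\rD F_{q/2}(0),
\]
and put $b_1=F_1(0)$ and $A_1=\rD F_1(0)$. There are $q$-sparse functions $J_q$, with $J_1=1$, such that
\begin{equation}\label{E.bA}
b_q\prec aJ_q,\qquad A_qu\prec a\sqrt{J_q\,I(u)}.
\end{equation}
There are $O(\log N)$ values of $q$. It therefore remains to prove, for each $q$, that
\begin{align}
\|P^{mt}b_q-\langle b_q\rangle\|&\prec a\,m^{\theta-1},\label{E.potential}\\
\|P^{mt}A_q\varphi\|&\prec a\,(k\wedge m)^{\theta-1}.\label{E.drift}
\end{align}

\subsection{Symmetries of cells}

Fix $q$. For the rest of this section, a \emph{cell} has diameter $R$, where $R$ is the least power of two above $N^{2\delta}\ell(qt)$. For small $\delta$ we have $R=o(2^n)$. A cell is \emph{interior} if it contains no corner of $G_n$. Exactly $D+1$ cells are not interior.

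Let $C^*$ be the union of a cell $C$ and the copies of diameter $R/2$ attached to it from outside at its corners. These smaller copies are pairwise disjoint. Their corners that do not lie in $C$ are the \emph{outer corners} of $C^*$. A path from $C$ can leave $C^*$ only through an outer corner, and it needs at least $R/2$ steps to reach one.

Every permutation of the corners of $G_j$ extends to an automorphism of $G_j$. Hence any isomorphism between interior cells $C,C'$ extends to an isomorphism from $C^*$ to $C'^*$. For the same reason, if $C$ is interior, the automorphisms of $C^*$ that preserve $C$ act transitively on the outer corners.

By \eqref{E.bA} and Cauchy--Schwarz, every cell satisfies
\begin{equation}\label{E.cell}
\sum_{y\in C}|b_q(y)|\prec at^{1-\theta},\qquad\sum_{y\in C}|A_qu(y)|\prec at^{1-\theta}\eps^{-1}\En_{C^*}(u)^{1/2}.
\end{equation}

\begin{lemma}\label{L.cov}
Let $C,C'$ be interior cells, and let $\iota:C^*\to C'^*$ be an isomorphism taking $C$ to $C'$. Let $u,u'$ be deterministic and polynomially bounded, with $u'\circ\iota=u$ on $C^*$. Then, for $y\in C$,
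\[
b_q(y)-b_q(\iota y)\prec0,\qquad A_qu(y)-A_qu'(\iota y)\prec0.
\]
\end{lemma}

\begin{proof}
Extend $\iota$ to a permutation of $V_n$, and use it to define a second copy of the noise. Let $X'$ be the corresponding linear solution. A walk started in $B_t^\delta(y)$ reaches an outer corner within time $qt$ with negligible probability. So $X_{jt}-X'_{jt}\circ\iota$ is negligible on $B_t^\delta(y)$ for $j\le q$. Since $\Phi_t$ and $H_t$ are contractions, this discrepancy can be removed at negligible cost. By (C), it follows that $F_j(u)(y)-F_j(u')(\iota y)\prec0$ when $u,u'$ are regular. Taking $u=u'=0$ gives the first claim. For the second, take difference quotients with step $N^{-L}$, as in the proof of Lemma \ref{L.deriv}.
\end{proof}

\subsection{The potential}

\begin{proof}[Proof of \eqref{E.potential}]
Restrict $b_q$ to one interior cell, and average it over the permutations of the corners. Copy the result to every cell. The corner values are equal, so this defines a function $b^\circ$ on $V_n$.

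By Lemma \ref{L.cov}, $b_q-b^\circ$ is negligible on interior cells. By \eqref{E.cell}, its $\ell^1$ norm on $V_n$ is thus $O_\prec(at^{1-\theta})$. Lemma \ref{L.walk}(ii) gives \eqref{E.potential} for $b_q-b^\circ$.

The operator $P$ preserves the class of functions obtained by copying a symmetric function from one cell to all cells. On this class it acts as the simple random walk on a single cell, viewed as a graph by itself. The average over that graph is $\langle b^\circ\rangle$. Lemma \ref{L.walk}(ii), applied to the single cell, together with \eqref{E.cell}, gives \eqref{E.potential} for $b^\circ$.
\end{proof}

\subsection{The drift}

\begin{proof}[Proof of \eqref{E.drift}]
If $q\ge k\wedge m$, use $A_q\varphi\prec a(J_q+I(\varphi))$ and \eqref{E.sparse}. So assume $q\le k\wedge m$.

Fix $x$ and put $p=P^{mt}(x,\cdot)/\pi$. Write $\pi=\sum_C\pi_C$, where $\pi_C$ equals $1/2$ at the corners of $C$ and $1$ at its other vertices. Then
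\[
P^{mt}A_q\varphi(x)=\sum_C\sum_{y\in C}\pi_C(y)\,p(y)\,A_q\varphi(y).
\]
Cells that miss $B_{mt}^\delta(x)$ give a negligible contribution. Since $q\le k$, Lemma \ref{L.walk}(iv) gives $\En_{C^*}(\varphi)\prec\eps^2$ for every cell. Also $p\lesssim(mt)^{\theta-1}$. So by \eqref{E.cell}, each of the $D+1$ non-interior cells contributes $O_\prec(am^{\theta-1})$. On each remaining cell, write $p=(p-\min_Cp)+\min_Cp$.

\textbf{The oscillation of $p$.} By Lemma \ref{L.facts}(b), $p-\min_Cp\lesssim R^\alpha\En_C(p)^{1/2}$ on $C$. By Lemma \ref{L.walk}(iii) and (iv), sums over the cells in question satisfy
\[
\sum_C\En_C(p)\lesssim(mt)^{\theta-2},\qquad\sum_C\En_{C^*}(\varphi)\prec\eps^2(1\vee m/k)^{1-\theta}.
\]
By \eqref{E.cell} and Cauchy--Schwarz, the total contribution is dominated by
\[
at^{1-\theta}(qt)^{\theta/2}(mt)^{\theta/2-1}(1\vee m/k)^{(1-\theta)/2}
=a\,q^{\theta/2}m^{\theta/2-1}(1\vee m/k)^{(1-\theta)/2}.
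\]
For $m\le k$ this is at most $am^{\theta-1}$. For $m>k$ it equals $aq^{\theta/2}m^{-1/2}k^{(\theta-1)/2}$, which is at most $ak^{\theta-1}$.

\textbf{The constant part of $p$.} Put $\Lambda_C(u)=\sum_{y\in C}\pi_C(y)A_qu(y)$. Let $\varphi^C$ be harmonic at every vertex of $C^*$ other than the outer corners, and equal to $\varphi$ at all remaining vertices.

By Lemma \ref{L.cov}, up to negligible errors, $\Lambda_C(u)$ depends only on $u|_{C^*}$ and is invariant under the automorphisms of $C^*$ that preserve $C$. The average of $\varphi^C$ over this group is harmonic and has equal values at all outer corners, so it is constant. Since $A_q$ annihilates constants,
\[
\Lambda_C(\varphi^C)\prec0.
\]
Let $u=\varphi-\varphi^C$. It vanishes wherever $\varphi^C$ is not required to be harmonic. Hence
\[
\En(u)=\sum_y\pi(y)u(y)(I-P)\varphi(y)\lesssim\|u\|\,R^{d_f}\,\|(I-P)\varphi\|.
\]
Lemma \ref{L.facts}(b) gives $\|u\|\lesssim R^\alpha\En(u)^{1/2}$. Combining this with Lemma \ref{L.walk}(iv),
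\[
\En(u)^{1/2}\prec(qt)^{1-\theta/2}\,\eps\,(kt)^{\theta/2-1}=\eps\,(q/k)^{1-\theta/2}.
\]
Thus $\Lambda_C(\varphi)\prec at^{1-\theta}(q/k)^{1-\theta/2}$ by \eqref{E.cell}. Finally, $\sum_C\min_Cp\lesssim R^{-d_f}\le(qt)^{\theta-1}$, because $\pi p$ is a probability measure. The total contribution is dominated by
\[
a\,q^{\theta-1}(q/k)^{1-\theta/2}\le a\,k^{\theta-1}.
\]
This proves \eqref{E.drift}, and with it Proposition \ref{P.average}.
\end{proof}

\section{Proof of Theorem \ref{T.scales}}\label{S.induction}

The rules $\widehat\Psi$ and $\Psi_1$ agree to second order, so $\|e_1(f)\|\prec\eps^3$ when $v=0$. Locality at time one is immediate. Thus $(1,0)$ is controlled.

Now let $(t,v)$ be controlled, and write $a=a(t)$. We keep the velocity $v$ until Step 3. Let $f$ be deterministic and regular. Write $H^{(k)}$ and $e^{(k)}$ for the copies of $H_t$ and $e_t$ that use the noise in $(kt,(k+1)t]$. For $0\le k\le K$ put $f_k=\Phi_{kt}(f)$.

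\paragraph{Step 1: Linearization.}
Since $\Phi$ is a contraction, (B) and Proposition \ref{P.short} give
\[
\|f_k-H_{kt}(f)-vkt\|\le\sum_{i<k}\|e^{(i)}(H_{it}(f))\|\prec K^2a\le\eps K^{-18}.
\]
By \eqref{E.H1} and \eqref{E.small}, the $f_k$ are uniformly regular, and
\begin{equation}\label{E.linear}
[f_k-P^{kt}f-X_{kt}]\prec\eps K^{-10}.
\end{equation}
Let $\widetilde H_k$ be the polymer map from time $(k+1)t$ to time $Kt$. By telescoping,
\[
e_{Kt}(f)=\sum_{k<K}\Big\{\widetilde H_k\big(H^{(k)}(f_k)+e^{(k)}(f_k)\big)-\widetilde H_k\big(H^{(k)}(f_k)\big)\Big\}.
\]
Both arguments of $\widetilde H_k$ are regular and independent of its noise. So \eqref{E.H2} and (B) yield
\begin{equation}\label{E.sum}
e_{Kt}(f)=\sum_{k<K}P^{(K-1-k)t}e^{(k)}(f_k)+O_\prec(K^{-8}a).
\end{equation}

\paragraph{Step 2: Fluctuations.}
Fix $x$, put $m=K-1-k$, and let
\[
M_k=P^{mt}\big(e^{(k)}(f_k)-\bar e_t(f_k)\big)(x).
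\]
These are martingale differences in $k$. Condition on the noise up to time $kt$. Let $\zeta_y$ be the conditional expectation of $(e^{(k)}-\bar e_t)(f_k)(y)$ given the noise in $(kt,(k+1)t]\times B_t^\delta(y)$. Apply (C) with $\iota$ the identity and with the noise resampled outside the ball. It shows that $\zeta_y$ differs negligibly from $(e^{(k)}-\bar e_t)(f_k)(y)$.

The $\zeta_y$ are centered and are $O_\prec(Ka)$. They are independent when the balls are disjoint. Color $V_n$ with $O(N^{\delta d_f}t^{1-\theta})$ colors, so that balls centered at vertices of the same color are disjoint. Apply Burkholder's inequality within each color, and Cauchy--Schwarz over the colors. Since $\delta$ is arbitrary, for $m\ge1$ this gives
\[
M_k\prec Ka\Big(t^{1-\theta}\sum_yP^{mt}(x,y)^2\Big)^{1/2}\lesssim Ka\,m^{(\theta-1)/2}.
\]
For $m=0$ we have $M_k\prec Ka$. Burkholder's inequality in $k$ now gives $\sum_kM_k\prec K^{1+\theta/2}a$. By (A), the terms $\bar e_t(f_k)$ contribute $O_\prec(Ka)$ in total. Hence
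\begin{equation}\label{E.newB}
\|e_{Kt}(f)\|\prec K^{1+\theta/2}a\le K\,a(Kt).
\end{equation}

\paragraph{Step 3: The mean.}
By independence, $\E e^{(k)}(f_k)=\E\bar e_t(f_k)$. By \eqref{E.D1} and \eqref{E.linear}, this equals $F_k(P^{kt}f)+O_\prec(aK^{-10})$. Take expectations in \eqref{E.sum} and apply Proposition \ref{P.average}. The terms $k=0$ and $k=K-1$ are $O_\prec(a)$ by (A). We obtain
\[
\|\bar e_{Kt}(f)-Kw\|\prec a+a\sum_{k=1}^{K-2}\big(k\wedge(K-1-k)\big)^{\theta-1}\lesssim aK^\theta=a(Kt).
\]
The constant $w$ does not depend on $f$. Replacing $v$ by $v+w/t$ subtracts $Kw$ from $e_{Kt}$. This proves (A) at time $Kt$. Since $Kw\prec Ka$, \eqref{E.newB} proves (B).

\paragraph{Step 4: Locality.}
Take $\delta,\iota,f,f',\eta,\eta'$ as in Definition \ref{D.local}, at time $Kt$. Let $f_k,f'_k$ be the two evolutions at time $kt$. On $B_{Kt}^\delta(x)$ put
\[
\Delta_k(y)=|f'_k(\iota y)-f_k(y)|.
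\]
These functions are polynomially bounded, and $\Delta_0=0$.

Let $\rho=N^{\delta/2}\ell(Kt)$, and let $y$ be within a fixed multiple of $\rho$ from $x$. Then $\iota$ maps $B_y:=B_t^{\delta/2}(y)$ isometrically onto $B_t^{\delta/2}(\iota y)$. Extend $f'_k\circ\iota$ from $B_y$ to a regular profile $f''$. By (C) at time $t$, the value $f'_{k+1}(\iota y)$ differs negligibly from the value at $y$ of the evolution of $f''$ under the unprimed noise.

Compare the evolutions of $f''$ and $f_k$, using \eqref{E.H2} for the polymer part and \eqref{E.D0} for the defect. Note that $[u]_B\le2\|u\|_B$ and $g(t)+Ka/\eps\le2K^{-10}$. For every $L$, on an overwhelming event, all such $y$ and all $k<K$ therefore satisfy
\[
\Delta_{k+1}(y)\le\sum_{z\in B_y}P^t(y,z)\Delta_k(z)+K^{-5}\max_{B_y}\Delta_k+N^{-L}.
\]
Let $S_i$ be the maximum of $\Delta_k(y)$ over $k\le K$ and $y\in B(x,3i\rho)$. Iterate the inequality from such a point $y$, stopping if the walk leaves $B(y,\rho)$. This happens within $Kt$ steps with negligible probability. For each fixed $i$ we get
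\[
S_i\le K^{-4}S_{i+1}+2KN^{-L}.
\]
Since $K$ is of the order of a positive power of $N$, iterating over any fixed number of values of $i$ gives $S_0\prec0$. So $\Phi_{Kt}$ is local. The same argument without the defect shows that $H_{Kt}$ is local. This completes the proof of Theorem \ref{T.scales}. \qed

\appendix
\section{Some lemmas on the random walk}

We quote the standard volume, resistance and heat kernel bounds for gasket graphs; see \cite{Bar,Kig,Jon,BCK}. The exponential in (c) is weaker than the known sub-Gaussian one.

\begin{lemma}\label{L.facts}
With constants independent of $n$, the following hold.
\begin{itemize}
\item[(a)] $|B(x,r)|\asymp r^{d_f}$ for $1\le r\le2^n$.
\item[(b)] $[f]_C^2\lesssim\En_C(f)$ for every cell $C$, including $G_n$. Also $[f]^2_{B(x,r)}\lesssim\En_{B(x,10r)}(f)$.
\item[(c)] For fixed $\tau$ and $1\le t\le\tau N$, we have $P^t(x,y)\lesssim t^{\theta-1}\exp(-c_0d(x,y)/\ell(t))$, where $c_0>0$.
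\end{itemize}
\end{lemma}

The first part of (b) says that the effective resistance is $O(d^{2\alpha})$. The second part follows from it, because two points at distance less than $2^k$ lie in equal or intersecting $k$-cells.

\begin{lemma}\label{L.walk}
The following hold.
\begin{itemize}
\item[(i)] Let $\Gamma_s=\sum_y(P^s(x,y)-P^s(x',y))^2$. Then $\sum_{s\ge0}\Gamma_s\lesssim d(x,x')^{2\alpha}$. If $1\le t\le N$ and $d(x,x')\le\ell(t)$, then
\[
\sum_y|P^t(x,y)-P^t(x',y)|\prec\big(d(x,x')/\ell(t)\big)^\alpha.
\]
\item[(ii)] For all $t\ge1$, $\|P^tu-\langle u\rangle\|\lesssim t^{\theta-1}\sum_y|u(y)|$.
\item[(iii)] For $1\le t\le N$, $\En(P^t(x,\cdot)/\pi)\lesssim t^{\theta-2}$.
\item[(iv)] For regular $f$ and $1\le t\le N$,
\[
[P^tf]\prec\eps,\qquad\En_{B(x,\ell(t))}(P^tf)\prec\eps^2,\qquad\|(I-P)P^tf\|\prec g(t)/t.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The graph is an edge-disjoint union of complete graphs on $D+1$ vertices. Hence $\En(u)\le(1+1/D)\|u\|_2^2$, where $\|\cdot\|_2$ is the norm of $\ell^2(\pi)$. So the spectrum of $P$ lies in $[-1/2,1]$, and for $t\ge0$,
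\begin{equation}\label{E.spectral}
\En(P^tu)\lesssim(t+1)^{-1}\|u\|_2^2,\qquad\|(I-P)P^tu\|_2\lesssim(t+1)^{-1}\|u\|_2.
\end{equation}

(i) Let $(\nu_i,\phi_i)$ be the orthonormal eigenpairs of $P$ with $\nu_i<1$. By Lemma \ref{L.facts}(b),
\[
\sum_i\frac{(\phi_i(x)-\phi_i(x'))^2}{1-\nu_i}=\sup_f\frac{|f(x)-f(x')|^2}{\En(f)}\lesssim d(x,x')^{2\alpha}.
\]
This bounds both $\sum_s\Gamma_s$ and $t\Gamma_t$. For the $\ell^1$ estimate, use Cauchy--Schwarz on $B_t^\delta(x)$ and Lemma \ref{L.facts}(c) outside it.

(ii) For $t\le2N$ use Lemma \ref{L.facts}(c). For larger $t$ use also the spectral gap, which is at least of order $1/N$ by Lemma \ref{L.facts}(a) and (b).

(iii) Apply \eqref{E.spectral} to $u=P^{\lceil t/2\rceil}(x,\cdot)/\pi$, for which $\|u\|_2^2\lesssim t^{\theta-1}$.

(iv) On $B(x,2\ell(t))$ we may replace $f-f(x)$ by $\tilde f=(f-f(x))\mathbf 1_{B_t^\delta(x)}$, at negligible cost. Up to factors $N^{C\delta}$, we have $\|\tilde f\|\prec g(t)$ and $\|\tilde f\|_2^2\prec\eps^2t$. The energy bound follows from \eqref{E.spectral}. The bound on $(I-P)P^tf$ follows from \eqref{E.spectral} and $\|P^{\lceil t/2\rceil}u\|\lesssim t^{(\theta-1)/2}\|u\|_2$. Increments of $P^tf$ over distances at most $\ell(t)$ are bounded by (i). For larger distances use $\|P^tf-f\|\lesssim[f]\ell(t)^\alpha$.
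\end{proof}

\section{Proof of Propositions \ref{P.short} and \ref{P.global}}\label{S.polymer}

Duhamel's formula reads
\begin{equation}\label{E.duhamel}
Z_tu=P^tu+\sum_{s=1}^tP^{t-s}\big(\xi(s,\cdot)\,PZ_{s-1}u\big).
\end{equation}
Suppose $U(s,y)$ depends only on the noise before time $s$, and $\gamma$ is deterministic. The inequalities of Burkholder and Minkowski give, for $p\ge2$,
\begin{equation}\label{E.bdg}
\Big\|\sum_{s,y}\gamma(s,y)\xi(s,y)U(s,y)\Big\|_{L^p}^2\lesssim\eps^2\sum_{s,y}\gamma(s,y)^2\|U(s,y)\|_{L^p}^2.
\end{equation}
We have $\sum_yP^s(x,y)^2\lesssim(s+1)^{\theta-1}$. Iterating \eqref{E.duhamel} and \eqref{E.bdg} bounds $\|Z_t1(x)\|_{L^p}^2$, for $t\le\tau N$, by a convergent series of the form $\sum_jC^{j+1}/\Gamma(j\theta+1)$. Since $Z_t$ preserves positivity, for deterministic $u$ we get
\begin{equation}\label{E.moments}
\|Z_tu(x)\|_{L^p}\lesssim\|u\|,\qquad\|(Z_tu-P^tu)(x)\|_{L^p}\lesssim g(t)\|u\|.
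\end{equation}

\begin{proof}[Proof of Proposition \ref{P.short}]
Let $f$ be deterministic, $t\ge1$ and $g=g(t)$. By \eqref{E.bdg} and Lemma \ref{L.walk}(i), $\|X_t\|\prec g$ and $[X_t]\prec\eps$. The profile $P^tf$ is regular by Lemma \ref{L.walk}(iv). Regularity of $H_t(f)$ will then follow from \eqref{E.H1}.

Fix $x$ and assume $f(x)=0$. For small $\delta$, truncate $f$ at the levels $\pm N^\delta g$ to obtain $\tilde f$. Then $\tilde f=f$ on $B_t^\delta(x)$ for large $n$. For $x'\in B(x,\ell(t))$, Lemma \ref{L.facts}(c) shows that
\[
\E\,Z_t|e^f-e^{\tilde f}|(x')=P^t|e^f-e^{\tilde f}|(x')
\]
is negligible. By \eqref{E.moments}, $Z_te^{\tilde f}\ge1/2$ on an overwhelming event. So the truncation changes $H_t(f)$ and $P^tf$ negligibly on $B(x,\ell(t))$. As $\delta$ is arbitrary, we may argue there as if $\|f\|\prec g$.

Write $Z_te^f=1+Y+Y'$, where $Y=P^tf+X_t$ and
\[
Y'=P^t(e^f-1-f)+\sum_{s=1}^tP^{t-s}\big(\xi(s,\cdot)(PZ_{s-1}e^f-1)\big).
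\]
Here $\|e^f-1-f\|\prec g^2$, and $PZ_{s-1}e^f-1$ is $O_\prec(g)$ in every $L^p$. By \eqref{E.bdg} and Lemma \ref{L.walk}(i), with $B=B(x,\ell(t))$,
\[
\|Y\|_B\prec g,\qquad[Y]_B\prec\eps,\qquad\|Y'\|_B\prec g^2,\qquad[Y']_B\prec\eps g.
\]
Hence $H_t(f)-Y=\log(1+Y+Y')-Y$ has sup norm $O_\prec(g^2)$ and H\"older seminorm $O_\prec(\eps g)$ on $B$. This difference is unchanged when a constant is added to $f$, so the conclusion holds around every $x$. The sup norm bound handles distances greater than $\ell(t)$, because $g^2=\eps g\,\ell(t)^\alpha$. This proves \eqref{E.H1}.

For \eqref{E.H2}, put $u=f'-f$ and $B=B_t^\delta(x)$. Constants in $u$ cancel, so we may assume $u(x)=0$. We have
\[
\rD H_t(f)[u](x)=\frac{Z_t(e^fu)(x)}{Z_te^f(x)}.
\]
As above, truncating $f$ and replacing $u$ by $u\mathbf 1_B$ has negligible effect. By \eqref{E.moments}, the numerator is $P^tu(x)+O_\prec(g\|u\|_B)$ and the denominator is $1+O_\prec(g)$. Integrate along the segment from $f$ to $f'$, which is uniformly regular.
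\end{proof}

\begin{proof}[Proof of Proposition \ref{P.global}]
Write $Z(t,x)=Z_t1(x)$.

\textbf{Tightness.} By Jensen's inequality and Lemmas \ref{L.walk}(i) and \ref{L.facts}(c),
\[
\sum_{s\ge0}\sum_y\big(P^{s+r}(x,y)-P^s(x,y)\big)^2\lesssim\sum_{x'}P^r(x,x')\,d(x,x')^{2\alpha}\lesssim r^\theta.
\]
Together with \eqref{E.duhamel}--\eqref{E.moments} and Lemma \ref{L.walk}(i), this gives, for $t,t'\le\tau N$,
\begin{equation}\label{E.kolm}
\|Z(t,x)-Z(t',x')\|_{L^p}\lesssim\big(2^{-n}d(x,x')\big)^\alpha+\big(|t-t'|/N\big)^{\theta/2}.
\end{equation}
The metric $2^{-n}d$ is comparable to the Euclidean one. By Kolmogorov's criterion, the rescaled fields have a H\"older norm that is bounded in every $L^p$. In particular they are tight.

\textbf{Lower bound.} We use the restarting argument of Mueller \cite{Mue}. Let $T_1$ be the first time at which $\min_xZ\le1/2$. The H\"older bound gives $\Prob(T_1\le rN)\lesssim r$ for $r\le1$. At time $T_1$, restart the equation from the constant $1$. Repeating this defines times $T_j$ with i.i.d.\ increments.

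One step lowers the minimum by a factor of at most $1+o(1)$. By positivity of the evolution, $Z\ge4^{-j}$ up to time $T_j$. If $T_j\le\tau N$, then at least half of the first $j$ increments are at most $2\tau N/j$. Hence, for $j\ge2\tau$,
\begin{equation}\label{E.lower}
\Prob\Big(\min_{t\le\tau N}\min_xZ(t,x)<4^{-j}\Big)\le2^j(C\tau/j)^{j/2}.
\end{equation}
Taking $j=\lfloor\delta\log N\rfloor$ gives $1/\min Z\prec1$. Since $\eps=2^{-n\alpha}$, \eqref{E.kolm} gives $[Z(t,\cdot)]\prec\eps$. So $H_t(0)=\log Z(t,\cdot)$ is uniformly regular. The bound \eqref{E.lower} also shows that every subsequential limit is strictly positive.

\textbf{Identification.} We follow the polynomial chaos argument of \cite{AKQ,CSZ}. Iterating \eqref{E.duhamel} expands $Z$ into orthogonal multilinear polynomials in $\xi$. The term of degree $j$ has variance at most $C^j/\Gamma(j\theta+1)$, so it suffices to treat finitely many degrees.

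The total mass of $\pi$ is $\pi(V_n)=\frac{D+1}2N^{1-\theta}$. For fixed $t>0$, the densities
\[
\pi(V_n)P^{\lfloor Nt\rfloor}(x,y)/\pi(y)
\]
are bounded and equicontinuous, by Lemmas \ref{L.facts} and \ref{L.walk}(iii). Since the walk converges to Brownian motion, they converge uniformly to $q_t(x,y)$. Their squared $L^2$ norms in $y$ are $O(t^{\theta-1})$, which is integrable at zero. Each chaos kernel can therefore be approximated in $L^2$, uniformly for large $n$, by a linear combination of products of indicators of disjoint sets of the form (time interval)$\times$(cell).

Sums of $\xi/\pi(V_n)$ over such sets are asymptotically independent Gaussians, by the central limit theorem. Their variance per unit of $dt\,\mu(dx)$ is
\[
\frac{N\,\E\xi^2}{\pi(V_n)}\longrightarrow\frac{2\lambda^2}{D+1}.
\]
Thus the finite-dimensional distributions of $Z(Nt,x)$ converge to those of the chaos series of \eqref{E.she}. Tightness and \eqref{E.lower} allow us to take logarithms.
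\end{proof}

\end{document}
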